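# Generation of stationary high-dimensional entanglement between two distant atoms in non-Markovian environments with the fewest photons

Claude

*Autonomous unpublished manuscript*

## Abstract

A scheme is presented that prepares two distant atomic nodes in an exactly stationary, maximally entangled state of any dimension $d$. Each node contains a $\Lambda$-type atom in a dissipative cavity, together with stable storage levels. The cavities may be different and strongly non-Markovian, and photon loss does not lower the fidelity. The scheme emits $k_d=\log_2d+\frac12\log_2\log_2d+O(1)$ photons, where $k_d$ is the least $k$ with $\binom{k}{\lfloor k/2\rfloor}\ge d$. At photon efficiency $\eta$, its success probability approaches $\eta^{k_d}$. We prove that no scheme with a passive linear-optical station can use fewer photons. The success probability is also optimal at this photon number among schemes that use single-photon emitters or have no optical phase reference. For the same class we find the optimal entanglement yield of $N$ photons to within one ebit. An explicit example shows that this restriction cannot be dropped from the underlying bound.

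## 1. Introduction

Entanglement between distant atoms is the elementary resource of a quantum network. It is usually created by interfering photons from the two atoms and detecting them at a middle station [1,2]. Since photons are easily lost, the number of photons required largely determines the cost of a scheme.

Real cavities also have a finite memory time, and entanglement swapping has therefore been studied in non-Markovian environments [3,4]. For example, in [4], Li et al. project the light from two driven $\Lambda$-type atoms onto a Bell state and find long-living conditional entanglement. Their state has Schmidt rank two. The probability of obtaining it vanishes as the atoms relax, and undetected photon loss makes it mixed.

For qubits, better schemes are known. The Barrett–Kok scheme [2] tolerates loss and succeeds with probability $\eta^2/2$. Feedback [5] or additional time bins [6,7] raise this towards $\eta^2$. Run in parallel, such schemes spend $2\lceil\log_2d\rceil$ photons on dimension $d$. Swapping single-photon qudits directly needs at least $d$ photons, including auxiliary ones [8]. The analyzer of Bharos et al. [9] uses that number and succeeds with probability $2/d^2$ for even $d$ in the absence of loss (see also [10]). Tanji et al. [11] herald qutrits with only two detections, but their lossless success probability is at most about $0.173$, and loss reduces the fidelity.

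Compared with single-photon qudits, states of fixed photon number in many modes offer a much larger space in which loss can be detected. Entanglement purification exploits this fact [12–14]. In particular, the bisection protocol of Czechlewski et al. [13] extracts maximally entangled states of binomial dimension by measuring Hamming weights. Our construction combines that idea with the time-bin method of [6,7]. We add a protocol with a fixed photon budget and no postselection penalty in the limit of many time bins, its exact realization in non-Markovian cavities, and matching upper bounds.

In this paper, we write

$$
B_k=\binom{k}{\lfloor k/2\rfloor},\qquad k_d=\min\{k:B_k\ge d\}. \tag{1}
$$

We show that $k_d$ photons suffice for dimension $d$, asymptotically half the number used by parallel qubit schemes, and that fewer do not. Section 2 describes the model, and Sec. 3 constructs the entangled state of a node and its output field. In Sec. 4 we entangle the two nodes. The upper bounds are derived in Sec. 5, and Sec. 6 shows that the hypothesis of one of them is needed. Section 7 concludes.

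## 2. THE MODEL

Each node $i=1,2$ contains the system of [4]: an atom with stable states $|g\rangle,|f\rangle$ and excited state $|e\rangle$, placed in a cavity with Lorentzian spectral density. The cavity couples $|g\rangle\leftrightarrow|e\rangle$ with strength $g$, and a classical field with complex amplitude $\Omega(t)$ drives $|f\rangle\leftrightarrow|e\rangle$. All parameters may depend on $i$.

Two stable states cannot hold a stationary qutrit. We therefore give each node a register of stable states, with ideal local gates and measurements. Section 4 includes a version that needs only extra levels of the atom itself.

Let $E,F,C$ be the amplitudes of $|e,0\rangle,|f,0\rangle,|g,1\rangle$, where the second label counts cavity photons. In a frame rotating at a frequency $\omega_0$ common to both nodes,

$$
\begin{aligned}
\dot E&=-(\gamma+i\delta)E-igC-i\Omega F,\\
\dot F&=-i\Omega^*E,\\
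\dot C&=-(\kappa+i\Delta)C-igE .
\end{aligned} \tag{2}
$$

Here $\delta=\omega_e-\omega_g-\omega_0$, $\Delta=\omega_c-\omega_0$, and $\kappa$ is the cavity decay rate. The rate $\gamma$ describes spontaneous decay to $|g\rangle$ or to unused levels. The outgoing photon has temporal amplitude $\sqrt{2\kappa}\,C(t)$, and $|g,0\rangle$ does not evolve.

Eliminating $C$ gives the memory kernel $g^2e^{-(\kappa+i\Delta)(t-s)}$. For $\gamma=\delta=0$ and $\Omega\propto e^{-i\Delta_lt}$, this is the model of [4]. No relation between $g$ and $\kappa$ is assumed.

In [4], two atoms starting in $|f\rangle$ are projected onto a state proportional to $|\chi,g\rangle-|g,\chi\rangle$, with $|\chi\rangle=E|e\rangle+F|f\rangle$. The projection has probability at most $\|\chi\|^2(1-\|\chi\|^2)$, which tends to zero as $\chi$ decays.

To discuss optimality, we call a *scheme* any procedure with the following properties.

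- The nodes start unentangled. They may use arbitrary local operations, memories, classical communication and feedback.
- Node $i$ emits at most $n_i$ photons in finitely many modes, with $N=n_1+n_2$.
- The light goes to a station made of passive linear optics and photon counters, which may be adaptive. Auxiliary photons at the station are counted as photons of node 2.
- Every photon first undergoes a loss of transmissivity $\eta<1$. Any further loss is allowed.

We call an output *exact* if it is pure when conditioned on the classical record.

## 3. THE ENTANGLEMENT BETWEEN A NODE AND ITS OUTPUT FIELD

We first make both atoms emit the same wave packet within a time $\tau$, leaving no excitation in either cavity. We use the inverse method of photon shaping [15–17]. Take

$$
w(t)=\sqrt{\frac{8}{3\tau}}\,\sin^2\frac{\pi t}{\tau},\qquad 0\le t\le\tau,
$$

which is normalized. For an emission probability $p$, define

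$$
C=\sqrt{\frac{p}{2\kappa}}\,w,\qquad
E=\frac{i}{g}\big[\dot C+(\kappa+i\Delta)C\big],\qquad
Z=i\big[\dot E+(\gamma+i\delta)E+igC\big]. \tag{3}
$$

Both $C$ and $E$ vanish at $t=0$ and $t=\tau$. Define a function $R$, independent of $p$, by

$$
pR(t)=|E|^2+|C|^2+\int_0^t\big(2\gamma|E|^2+2\kappa|C|^2\big)\,ds .
$$

For any $p<1/\max_tR(t)$, set

$$
F=\sqrt{1-pR}\;\exp\left[-i\int_0^t\frac{\mathrm{Re}(Z^*E)}{1-pR}\,ds\right],\qquad \Omega=\frac ZF . \tag{4}
$$

The drive is bounded, and $F(0)=1$. The first and third lines of Eq. (2) hold by construction.

The second line is equivalent to $F^*\dot F=-iZ^*E$. Its imaginary part holds by the choice of phase in Eq. (4). For the real part, substituting $-igE=\dot C+(\kappa+i\Delta)C$ gives

$$
-iZ^*E=-\big[\dot E^*E+(\gamma-i\delta)|E|^2+C^*\dot C+(\kappa+i\Delta)|C|^2\big].
$$

Twice its real part is $-p\dot R=d|F|^2/dt$, as required.

Thus either node emits exactly the mode $w$ with probability $p$. The cavity and the excited state are empty at $t=\tau$, so no memory carries over to the next pulse. As $\tau\to\infty$, the supremum of the allowed $p$ tends to

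$$
\left[1+\frac{\gamma(\kappa^2+\Delta^2)}{\kappa g^2}\right]^{-1}.
$$

This equals one in the model of [4].

We now divide time into $M$ bins of length $\tau$ and assign a register qubit to each. In bin $j$, the atom is flipped from $|g\rangle$ to $|f\rangle$ if qubit $j$ is $|1\rangle$. The pulse (4) is applied, and the atom is then reset to $|g\rangle$.

A successful emission leaves the atom and cavity in the same state as no attempt. A failed emission leaves an orthogonal trace in the environment. Incomplete emission is therefore exactly a photon loss. We combine it with transmission and detection losses into an efficiency $\eta_i$.

Let $|S\rangle$ be the register state whose ones occupy $S\subseteq\{1,\dots,M\}$. Node $i$ starts with the Dicke state of weight $n_i$. Before loss, it produces

$$
|\Psi_i\rangle=\binom{M}{n_i}^{-1/2}\sum_{|S|=n_i}|S\rangle_i\prod_{j\in S}w_{ij}^\dagger|\mathrm{vac}\rangle , \tag{5}
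$$

where $w_{ij}^\dagger$ creates its photon in bin $j$.

## 4. THE ENTANGLEMENT BETWEEN TWO NODES

The two outputs meet on a balanced beam splitter followed by two threshold detectors. Let $T$ be the set of bins containing a click. The nodes measure their register qubits outside $T$. They thereby learn the numbers $a$ and $b$ of ones that their registers hold inside $T$, and they accept if

$$
a+b=|T|. \tag{6}
$$

Every bin of $T$ contains at least one emitted photon. Under Eq. (6), each such bin therefore contains exactly one, and that photon was detected. All lost photons lie outside $T$, where the emission pattern has been measured. They contribute the same environmental factor to every remaining term.

Let $s_j=\pm1$ specify the detector that clicked in bin $j$. This click has amplitude $\sqrt{\eta_1/2}$ if the photon came from node 1, and $s_j\sqrt{\eta_2/2}$ if it came from node 2. The conditional state is consequently

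$$
|\Phi\rangle=\binom{a+b}{a}^{-1/2}\sum_{S\subseteq T,\ |S|=a}\Big(\prod_{j\in T\setminus S}s_j\Big)|S\rangle_1|T\setminus S\rangle_2 . \tag{7}
$$

*This state is maximally entangled in dimension $\binom{a+b}{a}$, for all nonzero efficiencies.* The efficiencies and any constant path phases enter only as a common factor. The atoms are in $|g\rangle$ and the cavities are empty, so the state is exactly stationary.

The emission patterns of the two nodes are independent and uniformly distributed. They are disjoint with probability

$$
q_M=\binom{M-n_1}{n_2}\Big/\binom{M}{n_2}\ \ge\ 1-\frac{n_1n_2}{M}.
$$

The inequality holds because their mean overlap is $n_1n_2/M$. If the patterns are disjoint, Eq. (6) always holds, and $a,b$ are independent with distributions $\mathrm{Bin}(n_i,\eta_i)$.

Choose $n_1=\lfloor k_d/2\rfloor$ and $n_2=\lceil k_d/2\rceil$. If the patterns are disjoint and all photons are detected, Eq. (7) has dimension $B_{k_d}\ge d$. Local operations and classical communication convert it with certainty into a maximally entangled state of dimension $d$ [18]. For $\eta_1=\eta_2=\eta$, we obtain unit fidelity with probability

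$$
P_d=q_M\,\eta^{k_d}\ \ge\ \Big(1-\frac{k_d^2}{4M}\Big)\eta^{k_d}. \tag{8}
$$

Stirling's formula gives $k_d=\log_2d+\frac12\log_2\log_2d+O(1)$. Some photon numbers are compared below.

| Dimension $d$ | 2 | 3 | 6 | 10 | 20 | 35 | 70 |
|---|---|---|---|---|---|---|---|
| Single-photon qudits, lower bound [8] | 2 | 3 | 6 | 10 | 20 | 35 | 70 |
| Parallel qubit schemes [5,6] | 2 | 4 | 6 | 8 | 10 | 12 | 14 |
| Present scheme | 2 | 3 | 4 | 5 | 6 | 7 | 8 |

A qutrit pair is obtained with probability $(1-2/M)\eta^3$, and three Bell pairs require only five photons. This comparison charges every photon the same efficiency. Auxiliary photons made at the station avoid fiber loss, which can favor the analyzer of [9] on long links.

The register need not grow with $M$. The Dicke state can be prepared one qubit at a time: qubit $j$ is rotated to $|1\rangle$ with probability $r/(M-j+1)$, where $r$ is $n_i$ minus the weight of the earlier qubits. If the station reports after every bin, qubits from bins without a click can be measured and reused. Then $N+1$ qubits per node suffice.

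A single multilevel atom can also replace the register, at a cost in probability. Put $k=k_d$ and choose $d$ subsets $S\subseteq\{1,\dots,k\}$ of size $n_1$. Prepare each atom in an equal superposition of $d$ shelving levels labelled by these subsets. Split each of $k$ bins into $d$ sub-bins $(j,S)$.

In sub-bin $(j,S)$, level $S$ of atom 1 emits if $j\in S$, and level $S$ of atom 2 emits otherwise. To emit, the level is swapped into $|f\rangle$, driven, and restored from $|g\rangle$. Finding the atom still in $|f\rangle$ aborts the run. Delay lines feed the sub-bins of each bin into a $d$-port Fourier interferometer.

A click in every bin requires both atoms to carry the same label, and all labels contribute amplitudes of equal modulus. The atoms are therefore maximally entangled with probability $\eta^{k_d}/d$. For qutrits, three shelving levels per atom give $\eta^3/3$.

On the other hand, the state (7) remains exact when some photons are lost. We define the *yield* of a scheme as the mean of $\log_2$ of the output Schmidt rank, counting non-exact outputs as zero. Take $n_1=n_2=N/2$ and $\eta_1=\eta_2=\eta$. Our yield is at least $q_M\,\mathbb E\log_2\binom Ka$, where $K=a+b\sim\mathrm{Bin}(N,\eta)$.

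To estimate this for $K\ge1$, put $\widetilde B=\Gamma(K+1)/\Gamma(K/2+1)^2$ and $x=a-K/2$. The product formula for the gamma function gives

$$
\ln\binom Ka=\ln\widetilde B-h(x),\qquad
h(x)=-\sum_{j\ge1}\ln\left[1-\frac{x^2}{(K/2+j)^2}\right].
$$

The function $h$ is a power series in $x^2$ with nonnegative coefficients and no constant term. Hence $h(x)\le(2x/K)^2h(K/2)$, where $h(K/2)=\ln\widetilde B$. Since $B_K\le\widetilde B\le2^K$,

$$
\log_2\binom Ka\ge\log_2B_K-\frac{(2a-K)^2}{K}.
$$

Given $K$, the variable $a$ is hypergeometric, and

$$
\mathbb E[(2a-K)^2\mid K]=\frac{K(N-K)}{N-1}\le K .
$$

As $M\to\infty$, the yield is therefore at least $Y_N-1$, where

$$
Y_N=\mathbb E\log_2B_K=\eta N-\tfrac12\log_2(\eta N)+O(1)\qquad(\eta N\ge1). \tag{9}
$$

For the expansion, we used $\log_2B_K=K-\frac12\log_2(K+1)+O(1)$. Jensen's inequality and $\mathbb E(K+1)^{-1}\le[\eta(N+1)]^{-1}$ place $\mathbb E\log_2(K+1)$ between $\log_2[\eta(N+1)]$ and $\log_2(\eta N+1)$.

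## 5. THE LIMITS ON HERALDED ENTANGLEMENT

We now consider an arbitrary scheme. Fix its complete record, including all local outcomes and the number of photons absorbed in each detector mode. Mixed states and unread outcomes are decomposed into pure components. If the output is exact, every nonzero component gives the same state.

Once the record is fixed, all adaptive choices are fixed. Local operations commute with operations on light that has already left the node. We can therefore absorb them, including the final processing, into a product vector $\psi_1\otimes\psi_2$. Here $\psi_i$ describes the memory and emitted light of node $i$.

Let $c$ be the column of annihilation operators of the emitted modes. The detected modes are $Gc$, with $\|G\|^2\le\eta<1$. The lost modes can be taken as $Hc$, where $H=(1-G^\dagger G)^{1/2}$ is invertible. Detection of $k$ photons applies an operator

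$$
D=\prod_{l=1}^k(u_l+v_l)=\sum_{S\subseteq\{1,\dots,k\}}u^Sv^{S^c}, \tag{10}
$$

where $u_l$ and $v_l$ are linear combinations of the annihilation operators of nodes 1 and 2, and $u^S=\prod_{l\in S}u_l$. The output is a mixture, with positive weights, of the vectors

$$
\langle\mathrm{vac}|\,\mu(Hc)\,D\,|\psi_1\otimes\psi_2\rangle , \tag{11}
$$

as $\mu$ runs over all monomials.

**Emitted photons.** In a nonzero vector (11), $\mu(Hc)D$ is a product of $m\le N$ linear forms. Expand it as in Eq. (10). Each term gives a product vector, which vanishes unless $m-n_2\le|S|\le n_1$. By Vandermonde's identity, the Schmidt rank is at most

$$
\sum_{s=m-n_2}^{n_1}\binom ms\le\sum_s\binom ms\binom{N-m}{n_1-s}=\binom{N}{n_1}\le B_N. \tag{12}
$$

Thus every output, pure or mixed, has Schmidt number at most $B_N$. Its fidelity with a maximally entangled state of dimension $d$ is at most $B_N/d$ [19].

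*No scheme reaches dimension $d$ with fewer than $k_d$ photons, even without loss.* For $n_1=1$, Eq. (12) recovers the requirement $N\ge d$ of [8]. Our state (7) attains $\binom{N}{n_1}$ for every $n_1,n_2$.

**Detected photons.** Suppose now that the output is an exact state $\Phi$ of Schmidt rank $r$, and that $k\ge1$. (For $k=0$, the argument below gives $r=1$.) Since $H$ is invertible, the vectors (11) span the same space as the vectors $\langle\mathrm{vac}|\mu(c)D|\psi_1\otimes\psi_2\rangle$. All of these are therefore multiples of $\Phi$.

Choose a monomial $\mu=\mu_1\mu_2$ of maximal degree for which this vector is nonzero, with $\mu_i$ acting on node $i$. Replace $\psi_i$ by $\mu_i\psi_i$. By maximality, the state remaining after $D$ has no component containing photons. Up to normalization,

$$
D(\psi_1\otimes\psi_2)=\Phi\otimes|\mathrm{vac}\rangle . \tag{13}
$$

Consider the $r$ Schmidt vectors of Eq. (13) on the side of node 1. They contain no photons, so every $u_l$ annihilates them. By Eq. (10), they lie in $W=\mathrm{span}\{u^S\psi_1\}$.

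Write $W=L+u_kL$, where $L=\mathrm{span}\{u^S\psi_1:k\notin S\}$. Then

$$
r\le\dim(W\cap\ker u_k)=\dim W-\dim u_kW\le\dim W-\dim u_kL\le\dim L .
$$

Consequently, in every scheme,

$$
r\le2^{k-1}. \tag{14}
$$

In particular, two detections cannot herald an exact qutrit pair in the presence of loss. The loss of fidelity in [11] is thus unavoidable.

A sharper bound holds for the schemes that we call *regular*, meaning that at least one of the following conditions is met.

- **(A)** Node 1 never supplies two photons to one detected mode: $u_l^2\psi_1=0$ for all $l$. This holds if it emits at most one photon per bin and the station does not mix its bins. It includes phase-stabilized single-click generation followed by arbitrary purification [13,20].
- **(B)** There is no optical phase reference: the light of node 1 acquires a uniformly random overall phase.

The scheme of Sec. 4 satisfies (A) and works unchanged under (B).

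Under (B), averaging over the phase lets us assume that $\psi_1$ has a definite photon number. This remains true after applying $\mu_1$. Only one value of $|S|$ then contributes to Eq. (13), and so $r\le B_k$.

Under (A), which is also preserved by $\mu_1$, we use the algebraic argument for Sperner's theorem [21,22]. Let

$$
\mathcal A=\mathbb C[x_1,\dots,x_k]/(x_1^2,\dots,x_k^2),\qquad \sigma=\sum_lx_l,
$$

and let $V_j$ be the part of $\mathcal A$ of degree $j$. Multiplication by $\sigma$ is the total raising operator of $k$ spins $\frac12$. Hence $\sigma^m:V_j\to V_{j+m}$ is injective if $2j+m\le k$, and surjective if $2j+m\ge k$. It follows that $\dim(\mathcal A/\sigma\mathcal A)=B_k$.

The map $x^S\mapsto u^S\psi_1$ sends $\mathcal A$ onto $W$. By (A), it intertwines $\sigma$ with $U=\sum_lu_l$. Therefore

$$
r\le\dim\ker(U|_W)=\dim(W/UW)\le\dim(\mathcal A/\sigma\mathcal A).
$$

In every regular scheme, we thus have

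$$
r\le B_k . \tag{15}
$$

**Probability and yield.** It remains to show that feedback cannot improve the distribution of the number of detections. After round $t$, let $N_t$ count the emitted photons, and let $K_t$ count those that have passed the initial loss $\eta$. These observables commute, and the station conserves both when absorbed and subsequently lost photons are included.

A new pulse occupies new modes, and the loss thins its photon number binomially. Hence the expectation of

$$
\Pr\big[K_t+\mathrm{Bin}(N-N_t,\eta)\ge k\ \big|\ K_t,N_t\big]
$$

is the same in every round. It starts at $\Pr[\mathrm{Bin}(N,\eta)\ge k]$. At the end, it is at least the probability of $k$ or more detections.

Combining this with Eq. (15), we find that every regular scheme satisfies

$$
P_d\le\Pr[\mathrm{Bin}(N,\eta)\ge k_d],\qquad \text{yield}\le Y_N . \tag{16}
$$

Together with Eqs. (8) and (9), this gives the optimal performance. *Among regular schemes with the minimum number $k_d$ of photons, the supremum of the success probability is exactly $\eta^{k_d}$. For even $N$, the optimal yield lies between $Y_N-1$ and $Y_N$.*

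Without regularity, Eq. (14) gives

$$
P_d\le\Pr\big[\mathrm{Bin}(N,\eta)\ge1+\lceil\log_2d\rceil\big],\qquad \text{yield}\le\eta N . \tag{17}
$$

The asymptotic yield of $\eta$ ebits per emitted photon is therefore optimal among all schemes. So is the probability $\eta^{k_d}$ with $k_d$ photons whenever $k_d=1+\lceil\log_2d\rceil$. This includes qubits, qutrits and $d=5,6,9,10$.

## 6. THE EFFECT OF MULTIPHOTON INTERFERENCE

One might expect Eq. (15) to hold for all schemes. It does not: seven detections can herald an exact state of Schmidt rank $36$, although $B_7=35$.

Take $k=7$. For $f\in V_j$ and $f'\in V_{7-j}$, let $\langle f,f'\rangle$ be the coefficient of $x_1\cdots x_7$ in $ff'$. This pairing is nondegenerate. Suppose that subspaces $P,Q\subseteq V_3$ satisfy

$$
\langle x_lp,q\rangle=0\quad\text{if }p\in P,\ q\in Q,\text{ and }p\text{ or }q\text{ does not contain }x_l . \tag{18}
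$$

We first show that they give an exact output of rank $\dim P+\dim Q$.

Let the nodes have modes $a_l,b_l$, and detect one photon in each mode $(a_l+b_l)/\sqrt2$. Let $\mathcal H_1$ be the space of four-photon states annihilated by all $a_lp(a)$ with $p\in P$, and by all $n(a)$ with $n\in Q^\perp\subseteq V_4$. Define $\mathcal H_2$ in the same way on the modes $b_l$, with $P$ and $Q$ exchanged.

Node $i$ prepares a superposition of a basis of all three-photon states and a basis of $\mathcal H_i$. Each basis vector is correlated with its own register state.

For $\chi'\in\mathcal H_2$, define

$$
p_{\chi'}=\sum_{|S|=3}\langle\mathrm{vac}|b^{S^c}|\chi'\rangle\,x^S .
$$

This polynomial is orthogonal to $P^\perp$, so it belongs to $P$.

Every element of $P$ arises in this way. Indeed, four-photon states correspond to linear functionals on ordinary quartic polynomials. An ordinary polynomial $\sum_lx_lq_l$ with $q_l\in Q$ is multilinear only if each $q_l$ is free of $x_l$. By Eq. (18), it then lies in $P^\perp$. Hence any functional on $V_4$ vanishing on $P^\perp$ extends to one that also vanishes on $\sum_lx_lQ$.

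Now apply $D\propto\prod_l(a_l+b_l)$ to the four photon-number sectors.

- The sector $(3,3)$ has too few photons and gives zero.
- The sector $(3,4)$ gives amplitudes $\langle\mathrm{vac}|p_{\chi'}(a)|\chi\rangle$, which form a matrix of rank $\dim P$.
- The sector $(4,3)$ similarly gives rank $\dim Q$, on orthogonal register states.
- The sector $(4,4)$ leaves one photon. Its amplitude in mode $a_l$ is $\langle\mathrm{vac}|a_lp_{\chi'}(a)|\chi\rangle=0$, and its amplitude in mode $b_l$ vanishes by symmetry.

Equation (13) therefore holds. All terms with lost photons vanish, and the output is exact with the claimed rank.

It remains to construct $P$ and $Q$. From now on, products are taken in $\mathcal A$, and indices are taken modulo 7. For fixed $l$, put $\sigma'=\sigma-x_l$ and write $y\in V_2$ as $y_0+x_ly_1$, with $y_0,y_1$ free of $x_l$. Then

$$
\sigma y=\sigma'y_0+x_l\alpha_l(y),\qquad
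\sigma^2y=\sigma'^2y_0+x_l\sigma'\beta_l(y), \tag{19}
$$

where $\alpha_l(y)=y_0+\sigma'y_1$ and $\beta_l(y)=2y_0+\sigma'y_1$.

Both maps send the 21-dimensional space $V_2$ onto the 15-dimensional space of quadratics free of $x_l$. A vector in $\ker\alpha_l$ has coefficients $\rho_i$ on $x_lx_i$ and $-(\rho_i+\rho_j)$ on $x_ix_j$, for $i,j\ne l$. In $\ker\beta_l$, the latter coefficients are halved.

Set $z_m=x_mx_{m+1}$ and $t_m=(2x_m-\sigma)x_{m+1}$. Direct substitution gives $\alpha_l(t_l)=0$ and $x_l\sigma t_l=-\sigma^2z_l$. We need two intersection properties.

First, the span of the $z_m$ meets $\ker\beta_l$ only in zero. A vector in the intersection has $\rho_i=0$ for $i\ne l\pm1$. Its coefficients on $x_{l+1}x_{l+3}$ and $x_{l-1}x_{l-3}$ then force $\rho_{l\pm1}=0$.

Second, the span of the $t_m$ meets $\ker\alpha_l$ only in $\mathbb Ct_l$. By symmetry, take $l=0$. The vector $\sum_m\xi_{m+1}t_m$ has coefficient $-(\xi_i+\xi_j)$ on $x_ix_j$, with an additional $2\xi_j$ when $j=i+1$.

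If this vector lies in $\ker\alpha_0$, then $(\xi_i-\rho_i)+(\xi_j-\rho_j)=0$ for nonconsecutive $i,j\in\{1,\dots,6\}$. These pairs form a connected graph containing a triangle, so $\xi_i=\rho_i$. The consecutive pairs now give $\xi_2=\dots=\xi_6=0$, and the pair $\{0,3\}$ gives $\xi_0=0$. Only $t_0$ remains. The same calculation with $\rho=0$ shows that the seven $t_m$ are independent.

Choose a generic 16-dimensional space $\mathcal Y\subset V_2$ containing the $t_m$, and a generic 15-dimensional space $\mathcal Z\subset V_2$ containing the $z_m$. The two intersection properties and a dimension count give, for every $l$,

$$
\mathcal Y\cap\ker\alpha_l=\mathbb Ct_l,\qquad \mathcal Z\cap\ker\beta_l=0 .
$$

Set $Q=\sigma\mathcal Y$ and $P=(\sigma^2\mathcal Z)^\perp$. Since $\sigma$ and $\sigma^2$ are injective on $V_2$, we have $\dim Q=16$ and $\dim P=35-15=20$.

Finally, we verify Eq. (18). If $q\in Q$ is free of $x_l$, then Eq. (19) gives $q\propto\sigma t_l$. Thus $x_lq\propto\sigma^2z_l$, which is orthogonal to $P$.

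If $p\in P$ is free of $x_l$, then

$$
0=\langle p,\sigma^2z\rangle=\langle x_lp,\sigma'\beta_l(z)\rangle\qquad(z\in\mathcal Z).
$$

The map $\beta_l$ sends $\mathcal Z$ onto all quadratics free of $x_l$. Hence $\langle x_lp,\sigma y\rangle=\langle x_lp,\sigma'y_0\rangle=0$ for every $y\in V_2$.

The output therefore has Schmidt rank $20+16=36$, and local filtering makes it maximally entangled. Up to eight photons are emitted, in agreement with Eq. (12).

## 7. CONCLUSION

We have turned the conditional two-dimensional entanglement of [4] into exactly stationary maximal entanglement of arbitrary dimension. It is prepared in finite time, with unequal non-Markovian cavities and arbitrary photon loss. The photon number $k_d$ is the minimum for every passive linear-optical scheme. At this photon number, the limiting success probability $\eta^{k_d}$ is optimal among regular schemes, and among all schemes for qubits and qutrits. The asymptotic yield of $\eta$ ebits per photon is optimal among all schemes with exact outputs.

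One question remains open. For nonregular schemes, we have shown only that the minimum number of *detected* photons lies between $1+\lceil\log_2d\rceil$ and $k_d$. The gap is $O(\log\log d)$, and Sec. 6 shows that the upper value is not always the answer.

We close with the experimental requirements. The register version needs one beam splitter, two threshold detectors and local gates. Optical phases must be stable during a run, but the phase between the nodes need not be known. The case $n_1=n_2=1$ with several time bins has been demonstrated with trapped ions [7], and the qutrit scheme adds one photon. Unit fidelity assumes no dark counts, no spontaneous decay back to $|f\rangle$, and no register or gate errors. These imperfections are not equivalent to loss and would have to be assessed for a particular apparatus.
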